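\documentclass{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\PP{{\bf P}}
\def\BB{{\mathcal B}}
\def\SP{{\mathcal S}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ini}{\operatorname{in}}

\begin{document}
\title{Gr\"obner bases of quadrics for projections of Veronese varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V_{n,d}$ be the $d$-th Veronese embedding of $\PP^n$ in characteristic $0$. For $d\geq 7$ and every $n$ we classify the projections of $V_{n,d}$ from a point that are defined, in suitable coordinates, by a Gr\"obner basis of quadrics. The only centers for which this fails are those that lie on the variety of secant planes but not on the variety of secant lines, and for them the ideal is not even generated by quadrics. For $n\geq 2$, the projection from a general point has a Gr\"obner basis of quadrics as soon as $d\geq 4$. The initial ideals are constructed explicitly.
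\end{abstract}

\maketitle

\section{Introduction}

A standard graded algebra over a field $K$ is Koszul, in the sense of Priddy \cite{P}, if $K$ has a linear free resolution over it. The most effective way to establish this property is to show that the algebra is G-quadratic, that is, defined by a Gr\"obner basis of quadrics in some system of coordinates. This is a strictly stronger property, and it also provides a normal form and a flat degeneration to a quadratic monomial algebra, see \cite{CDR,ERT}.

The coordinate ring of the Veronese variety $V_{n,d}$ is G-quadratic. Much less is known once the variety is projected from a point. Sturmfels asked whether the pinched Veronese, the projection of $V_{2,3}$ obtained by omitting the squarefree cubic monomial, is Koszul, and Caviglia \cite{C} proved that it is. Caviglia and Conca \cite{CC} then determined all the Koszul projections of $V_{2,3}$ to $\PP^8$ in terms of the secant varieties of $V_{2,3}$. For larger $n$ and $d$, Tancer \cite{T} dealt with the omission of the product of all the variables, and Vu \cite{V} with the omission of an arbitrary monomial. For isomorphic projections these arguments are homological or topological. Vu obtains a Gr\"obner basis of quadrics when the center lies on a tangent line, in which case the projection is singular.

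At the end of \cite{CC} it is asked whether the Koszul isomorphic projections of $V_{2,3}$ are G-quadratic, and whether the Koszul property of a projection survives the addition of a variable. Recently Berghofer \cite{B} has shown that the pinched Veronese does not even have a Koszul filtration.

The purpose of this paper is to show that in higher degree the G-quadratic property is the rule. Let $\sec_1(V_{n,d})$ and $\sec_2(V_{n,d})$ be the varieties of secant lines and of secant planes. We prove in Theorem \ref{main} that, in characteristic $0$, for $d\geq 7$, for every $n$ and for every center $[F]$, the following conditions on the coordinate ring of the projection are equivalent:
$$\mbox{G-quadratic},\qquad \mbox{Koszul},\qquad \mbox{quadratic},\qquad [F]\notin \sec_2(V_{n,d})\setminus \sec_1(V_{n,d}).$$
For general centers and $n\geq 2$ we reach every degree $d\geq 4$. We also treat general projections of Veronese embeddings of other varieties, such as Grassmannians. We do not settle the case of $V_{2,3}$ itself, and for $d=4,5,6$ we do not cover all centers.

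An isomorphic projection has depth $1$, and its initial ideals cannot be squarefree. We therefore look for non-reduced degenerations of the Veronese variety. Section \ref{se1} contains the basic observation. If a quadratic initial ideal has two nilpotent variables that are far apart, then one can identify them and obtain a quadratic initial ideal of a projection. In Section \ref{se2} we build two families of such initial ideals, starting from the sorting Gr\"obner basis of Sturmfels. One of the two uses coordinates that depend on the center and are not monomial. In Section \ref{se3} we show that every center outside $\sec_2(V_{n,d})$ is reached by one of the two families, and we deduce the classification.

\section{Generalities and preliminary results}
\label{se1}

Throughout, $K$ is an algebraically closed field of characteristic $0$. Let $B$ be a standard graded $K$-algebra. Consider a basis $\BB$ of $B_1$, whose elements we also regard as variables, a weight function $\omega:\BB\to{\bf R}$, and a set $\SP$ of quadratic monomials in $\BB$, squares being allowed. We call the elements of $\SP$ \emph{standard pairs}. A monomial in $\BB$ is \emph{standard} if all its quadratic divisors are in $\SP$. The weight of a monomial is the sum of the weights of its factors. We say that $(\BB,\omega,\SP)$ is a \emph{frame} of $B$ if:
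\begin{itemize}
\item[(F1)] the standard monomials form a $K$-basis of $B$;
\item[(F2)] every non-standard pair is equal in $B$ to a linear combination of quadratic monomials of strictly smaller weight.
\end{itemize}
Condition (F2) implies that the standard monomials span $B$. Given (F2), it is thus enough to count them in order to check (F1).

The algebra $B$ has a frame if and only if it is G-quadratic. Indeed, given a frame, add a constant to make $\omega$ positive and refine it to a term order. The non-standard pairs then generate the initial ideal. Conversely, the initial terms of a Gr\"obner basis are always selected by a weight function \cite[Chapter 1]{St}.

Suppose that each $B_k$ has a basis whose elements carry real weights, in such a way that the product of two basis elements involves only basis elements whose weight is at most the sum of the two weights. Write $\nu(f)$ for the largest weight occurring in $f$, and $\ini(f)$ for the initial form of $f$ in the associated graded algebra $\gr B$. We need the following form of a well-known lifting principle for Sagbi bases, compare \cite{CHV}.

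\begin{lemma}\label{lift}
Let $f_1,\dots,f_r\in B_1$ have linearly independent initial forms. Set $A=K[f_1,\dots,f_r]$ and $A'=K[\ini(f_1),\dots,\ini(f_r)]$. Assume that $\dim A_k\leq \dim A'_k$ for all $k$, and that $A'$ has a frame with basis $\ini(f_1),\dots,\ini(f_r)$. Then $A$ is G-quadratic.
\end{lemma}

\begin{proof}
Let $\omega$ be the weight function of the frame. The standard monomials in the $f_i$ have linearly independent initial forms, so they are a basis of $A$. Moreover, the value of $\nu$ on a linear combination of them is the largest of its values on the terms. The relations (F2) of $A'$ may be taken homogeneous for $\nu$. Such a relation holds in $A$ up to an error of smaller $\nu$-weight, and the error is a combination of standard pairs of smaller $\nu$-weight. Hence (F2) holds in $A$ for $\omega+L\nu$ with $L\gg0$.
\end{proof}

Given a frame and $p\in \BB$, set $N(p)=\{b\in\BB : pb\in\SP\}$. We say that two distinct elements $p,q\in\BB$ are \emph{separated} if $p^2,pq,q^2\notin \SP$, the sets $N(p)$ and $N(q)$ are disjoint, and $bb'\notin\SP$ for all $b\in N(p)$ and $b'\in N(q)$.

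\begin{lemma}\label{pinch}
Let $(\BB,\omega,\SP)$ be a frame of $B$, and let $p,q\in\BB$ be separated with $\omega(p)=\omega(q)$. Let $F:B_1\to K$ be a linear map. Assume that $F(p)F(q)\neq0$, and that $\omega(b)>\omega(p)$ for every other $b\in\BB$ with $F(b)\neq0$. Then the subalgebra $A=K[\ker F]$ is G-quadratic.
\end{lemma}

\begin{proof}
Filter $B$ by the weights of the standard monomials. By (F1) and (F2), $\gr B$ is the quotient of the polynomial ring on $\BB$ by the non-standard pairs. After scaling $p$ and $q$ we may assume that $F(p)=F(q)=1$. Then $\ker F$ has the basis consisting of $p-q$ and the elements $b-F(b)q$ with $b\in\BB\setminus\{p,q\}$. Their initial forms are $\eta=p-q$ and the elements $b$. Let $A'$ be the subalgebra of $\gr B$ that they generate. In $A'$ the following quadratic monomials vanish:
\begin{equation}\label{newinitial}
\eta^2,\qquad \eta b\ \mbox{ with } b\notin N(p)\cup N(q),\qquad bb'\notin\SP .
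\end{equation}
A monomial of degree at least $2$ that is divisible by none of these is of the form $\mu$ or $\eta\mu$, where $\mu$ is a standard monomial in $\BB\setminus\{p,q\}$. In the second case all factors of $\mu$ lie in $N(p)\cup N(q)$. Since $p$ and $q$ are separated, they lie either all in $N(p)$ or all in $N(q)$, and $\eta\mu$ equals $p\mu$ or $-q\mu$ accordingly. Up to sign, every standard monomial of $\gr B$ of degree at least $2$ arises exactly once in this way. Therefore $A'$ is defined by the monomials (\ref{newinitial}), and $\dim A'_k=\dim B_k$ for $k\geq2$. Lemma \ref{lift} applies.
\end{proof}

We next recall the sorting Gr\"obner basis \cite[Chapter 14]{St}, in the form used in \cite{LP}. Fix a linear order on the variables of a polynomial ring. An \emph{interval} is a set of consecutive variables. For a monomial $u$ and an interval $I$, let $u(I)$ be the degree of $u$ in the variables of $I$. Two monomials $u,u'$ of degree $d$ are \emph{compatible} if $|u(I)-u'(I)|\leq1$ for all intervals $I$. Set $\omega_0(u)=\sum_I u(I)^2$.

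\begin{lemma}\label{sort}
Every monomial of degree $kd$ is, in a unique way, a product of $k$ pairwise compatible monomials of degree $d$. For $k=2$, this \emph{sorted factorization} is the unique factorization of smallest $\omega_0$-weight.
\end{lemma}

\begin{proof}
List the $kd$ letters in order and deal them cyclically to $k$ factors. The letters of an interval are consecutive in the list, so they are distributed as evenly as possible. This proves existence. For pairwise compatible monomials, the vectors of degrees in the initial intervals form a chain for the componentwise order, and each coordinate takes at most two values, which are consecutive. These vectors are therefore determined by their sum, which proves uniqueness. Finally, a factorization $uu'$ minimizes $u(I)^2+u'(I)^2$ exactly when $|u(I)-u'(I)|\leq 1$.
\end{proof}

\section{Initial ideals of Veronese algebras with two separated variables}
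\label{se2}

Let $S=K[y,x,w_1,\dots,w_m]$ with $m\geq0$, the variables being ordered as written, and let $B=S^{(d)}$ be its $d$-th Veronese subalgebra. The \emph{$w$-part} of a monomial is its largest divisor in $K[w_1,\dots,w_m]$, and its \emph{level} is the degree of the $w$-part. The monomials of degree $d$ and level $1$ are
$$u_{a,v}=x^{d-1-a}y^av,\qquad 0\leq a\leq d-1,\quad v\in\{w_1,\dots,w_m\}.$$

Let $B^+\subset B$ be the subalgebra generated by the monomials of degree $d$ and positive level. The variables $w_1,\dots,w_m$ form an interval. By Lemma \ref{sort}, $B^+_k$ is thus spanned by the monomials of degree $kd$ and level at least $k$, and the compatible pairs with the weight $\omega_0$ give a frame of $B^+$. We call it the sorted frame. More generally, a frame of $B^+$ is \emph{admissible} if its basis consists of the monomial generators, and two monomials of level $1$ form a standard pair exactly when they are compatible.

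We first create a nilpotent variable in $B^+$.

\begin{lemma}\label{flip}
Assume that $m\geq1$, set $z=w_1$, and let $q=x^{d-j}z^j$ with $2\leq j\leq d-1$. Then $B^+$ has an admissible frame in which the $y$-degrees of the two factors of a standard pair differ by at most $1$, and
$$N(q)=\{qx/z,\ qz/x\}\cup\{qv/x : v \mbox{ a variable other than } x,z\}.$$
\end{lemma}

\begin{proof}
Set $q_-=qx/z$ and $q_+=qz/x$. For a variable $v\neq x,z$, set $a_v=qv/z$ and $b_v=qv/x$. Since $\{x\}$, $\{z\}$ and $\{x,z\}$ are intervals, the monomials compatible with $q$ form the set
$$C=\{q_-,q,q_+\}\cup\{a_v,b_v : v\neq x,z\}\subset B^+.$$
Within $C$, the monomial $q_-$ is compatible exactly with $q_-$, $q$ and the $a_v$, and $q_+$ exactly with $q_+$, $q$ and the $b_v$. We have $q^2=q_-q_+$ and $qa_v=q_-b_v$.

From the set of compatible pairs remove $q^2$ and the $qa_v$, and add $q_-q_+$ and the $q_-b_v$. Declare the resulting pairs standard. Each pair that has been added or removed has a factor of level at least $2$, and the elements of $C$ have $y$-degree at most $1$. So the stated properties hold, provided that we obtain a frame. We use the weight
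$$\omega(u)=u(z)^2+\tfrac32\delta_{u,q}+\varepsilon\,\omega_0(u),\qquad 0<\varepsilon\ll1 .$$

To prove (F2), we show that every monomial of $B^+_2$ has a unique lightest factorization, and that it is standard. This is clear if the sorted factorization does not involve $q$. Otherwise the monomial is $q^2$, $qq_\pm$, $qa_v$ or $qb_v$. Each of its factorizations $uu'$ has a factor in $K[x,z]$ and is determined by the $z$-degree of that factor. The number $u(z)^2+u'(z)^2$ exceeds its minimum by an even integer, which we call the excess.
\begin{itemize}
\item For $qq_\pm$ and $qb_v$, only the sorted factorization has excess $0$. It remains the lightest because $3/2<2$.
\item For $qa_v$, the factorizations of excess $0$ are $qa_v$ and $q_-b_v$. The second is the lightest.
\item For $q^2$, the factorization $q_-q_+$ has excess $2<2\cdot\frac32$, and those other than $q^2$ and $q_-q_+$ have excess at least $8$. So $q_-q_+$ is the lightest.
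\end{itemize}

To prove (F1), we compare the standard monomials with the sorted ones. A sorted monomial divisible by a removed pair has all its factors in $C$. The same holds for a standard monomial divisible by an added pair. Indeed, a factor $u\notin C$ would be compatible with $q_-$, so that $u(x)+u(z)\geq d-1$. It would also be compatible either with $q_+$, forcing $u(z)=j$, or with some $b_v$, forcing $u(x)=d-j$. In both cases $u\in C$, a contradiction.

It therefore suffices to count the monomials with all factors in $C$. Fix the number $r$ of factors from $\{q_-,q,q_+\}$, and fix the multiset of the indices $v$ of the remaining $\ell$ factors. For $\ell=0$ both counts are $2r+1$. Let $\ell>0$. By Lemma \ref{sort}, the remaining factors are determined by how many of them are of the form $b_v$, and this number can be any of $0,\dots,\ell$.

Among the sorted monomials, $r+1$ involve no $b_v$, another $r+1$ involve no $a_v$, and $\ell-1$ involve both kinds. Among the standard monomials, $\ell$ involve some $a_v$, since the first $r$ factors must then be $q_-^r$. Another $2r+1$ involve no $a_v$, since the first $r$ factors are then $q_-^\alpha q_+^\beta$ or $qq_-^\alpha q_+^\beta$. Both totals are $2r+\ell+1$.
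\end{proof}

We now extend an admissible frame from $B^+$ to $B$. There is much freedom in choosing the basis of $K[x,y]_d$, and we exploit it. Fix integers $c,i,e$ with
$$c\in\{0,1\},\qquad c<i<e\leq d,\qquad e\neq d-1 .$$
Fix distinct $\alpha_1,\dots,\alpha_{d-e}\in K$ and set
$$g=\prod_{k=1}^{d-e}(y-\alpha_kx),\qquad s_h=g\,x^{e-h}y^h\ \ (0\leq h\leq e),\qquad t_k=\frac{g\,x^{e+1}}{y-\alpha_kx}\ \ (1\leq k\leq d-e).$$
These forms are a basis of $K[x,y]_d$. If $e<d$, we fix $\kappa\in K\setminus\{0\}$ and replace $t_2$ in this basis by $t=t_1+\kappa t_2$. We call $t_1,t,t_3,\dots,t_{d-e}$ the \emph{ears}. If $e=d$, then $g=1$ and there are no ears.

\begin{proposition}\label{row}
Every admissible frame of $B^+$ extends, after a change of weights, to a frame of $B$. The additional basis elements are the $s_h$ and the ears, and the additional standard pairs are:
\begin{itemize}
\item[(1)] $s_h^2$ for $h\neq i$, all $s_hs_{h+1}$, and $s_{i-1}s_{i+1}$;
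\item[(2)] all $s_cu_{a,v}$, the pairs $s_hu_{0,v}$ with $h<c$, and the pairs $s_hu_{d-1,v}$ with $h>c$;
\item[(3)] $\tau s_0$ and $\tau u_{0,v}$ for every ear $\tau$, the squares of the ears other than $t_1$, and $t_1t$.
\end{itemize}
The weights can be chosen so that $\omega(s_0)<\dots<\omega(s_e)$ and, if there are ears,
\begin{equation}\label{earweights}
\omega(t)=\omega(s_i)-\tfrac12,\qquad \omega(t_1)=\omega(s_i),\qquad \omega(t_k)=\omega(s_i)+\tfrac12\quad(k\geq3).
\end{equation}
\end{proposition}

\begin{proof}
The relations (F2) of $B^+$ may be taken homogeneous in each variable of $S$. We may therefore add a multiple of the $y$-degree to the weights and assume that
$$1<\omega(u_{a+1,v})-\omega(u_{a,v})<M$$
for all $a,v$ and some $M>1$. Define
$$\omega(s_h)=L+h+M(h-c)(h-c+1)+\tfrac32M\delta_{h,i},\qquad L\gg0,$$
and define the weights of the ears by (\ref{earweights}). The difference $\omega(s_{h+1})-\omega(s_h)$ equals $1$ if $h<c$, and exceeds $M$ if $h\geq c$.

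We check (F2) for the non-standard pairs having a factor in $K[x,y]_d$. There are four cases.

\medskip
\noindent{\bf Case 1.} The other factor has level at least $2$. The product then lies in $B^+_2$, so it is a combination of pairs from $B^+$. These are lighter because $L\gg0$. In the remaining cases $L$ plays no role, as it contributes equally to all terms.

\medskip
\noindent{\bf Case 2.} The pair is $s_hs_{h'}$. The product depends only on $h+h'$. Apart from the terms $\frac32M\delta_{h,i}$, the factorization with $|h-h'|\leq1$ is lighter than all others by at least $2M$. So it remains the lightest unless $h+h'=2i$. In that case $s_{i-1}s_{i+1}$ is the lightest, since $2M<3M$. Thus the standard factorization is always the unique lightest one.

\medskip
\noindent{\bf Case 3.} The pair is $s_hu_{a,v}$. If $h>c$ and $a<d-1$, it equals the lighter pair $s_{h-1}u_{a+1,v}$. If $h<c$ and $a>0$, it equals the lighter pair $s_{h+1}u_{a-1,v}$.

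\medskip
\noindent{\bf Case 4.} The pair involves an ear. Dividing $y^a-\alpha_k^ax^a$ by $y-\alpha_kx$, we get
$$t_ku_{a,v}\in \alpha_k^a\,t_ku_{0,v}+\sum_{b<a}Ks_0u_{b,v},\qquad
t_ks_h\in \alpha_k^h\,t_ks_0+\sum_{b<h}Ks_0s_b .$$
All ears are heavier than $s_0$. For $a,h\geq1$, the weights of $u_{a,v}$ and $s_h$ exceed those of $u_{0,v}$ and $s_0$, respectively, by at least $1$. The weights of $t$ and $t_1$ differ by only $1/2$. Hence these identities give (F2) for $\tau u_{a,v}$ and $\tau s_h$, for every ear $\tau$. Next, for $k\neq l$ we have
$$t_kt_l=s_0(t_k-t_l)/(\alpha_k-\alpha_l).$$
This writes each non-standard product of two distinct ears in terms of the lighter pairs $s_0\tau$. It also applies to the last term of $t_1^2=t_1t-\kappa t_1t_2$, and $t_1t$ is lighter than $t_1^2$.

\medskip
It remains to count. The standard monomials of degree $k$ with all factors in $B^+$ account for the part of $B_k$ of level at least $k$. Any other standard monomial has $r\geq1$ factors in $K[x,y]_d$ and $\ell=k-r$ factors of level $1$. Fix its $w$-part, of degree $\ell$. We must show that there are
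$$\dim K[x,y]_{kd-\ell}=rd+\ell(d-1)+1$$
such monomials.

By Lemma \ref{sort}, there is exactly one choice of the factors of level $1$ for each total $y$-degree in $\{0,\dots,\ell(d-1)\}$. By (1), there is exactly one standard monomial of degree $r$ in the $s_h$ for each value in $\{0,\dots,re\}$ of the sum of the indices. If this sum is $rc$, the monomial is $s_c^r$ and the factors of level $1$ are unrestricted. Otherwise they are determined by (2). So $re+\ell(d-1)+1$ of our monomials involve no ear.

If an ear occurs, all factors of level $1$ are of the form $u_{0,v}$. The product of the other factors is one of
$$t^as_0^{r-a},\qquad t_1t^{a-1}s_0^{r-a},\qquad t_l^as_0^{r-a}\quad(l\geq3),$$
with $1\leq a\leq r$. This gives $r(d-e)$ further monomials, as required.
\end{proof}

The relations in Proposition \ref{row} are homogeneous in each $w_k$. So we still have a frame if we add to the weights any linear function of the exponents of the $w_k$. If $e=d$, the basis consists of monomials, and we may add any linear function of all the exponents.

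Here is our first criterion.

\begin{theorem}\label{binomial}
Let $d\geq4$ and $m\geq1$, and set $z=w_1$. Let $1\leq i,j\leq d-1$ with $i+j\geq4$, and let $F:S_d\to K$ be linear. Assume that there is a linear function $\nu$ of the exponents whose minimum on the set of monomials $u$ with $F(u)\neq0$ is attained exactly at
$$p=x^{d-i}y^i\qquad\mbox{and}\qquad q=x^{d-j}z^j.$$
Then $K[\ker F]$ is G-quadratic.
\end{theorem}

\begin{proof}
Exchanging $y$ and $z$ if necessary, we may assume that $i\leq j$. Then $j\geq2$, and $j=2$ forces $i=2$. Extend the frame of Lemma \ref{flip} by Proposition \ref{row}, with $e=d$ and $c=0$, so that $s_i=p$. The set $N(q)$ is unchanged, and
$$N(p)=\{s_{i-1},s_{i+1}\}\cup\{u_{d-1,v}: v=w_1,\dots,w_m\}.$$

We claim that $p$ and $q$ are separated. The pairs $p^2$, $pq$ and $q^2$ are non-standard. The elements of $N(q)$ have positive level and $y$-degree at most $1$, whereas $u_{d-1,v}$ has $y$-degree at least $3$. Hence $N(p)\cap N(q)=\emptyset$, and no $u_{d-1,v}$ forms a standard pair with an element of $N(q)$. An element of $N(q)$ can form a standard pair with $s_{i\pm1}$ only if it has level $1$. This happens only for $j=2$ and the element $qx/z=u_{0,z}$. But then $i=2$, and $s_1u_{0,z}$ and $s_3u_{0,z}$ are non-standard. This proves the claim.

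Add a multiple of the level to the weights so that $\omega(p)=\omega(q)$, and then add a large positive multiple of $\nu$. Now Lemma \ref{pinch} applies.
\end{proof}

Our second criterion involves only the restriction of $F$ to binary forms. For a linear map $f:K[x,y]_d\to K$, let $f^\perp$ be its apolar ideal. In degree $k\leq d$ it consists of the forms $h$ with $f(h\,K[x,y]_{d-k})=0$. If $f\neq0$, then $f^\perp$ is generated by two coprime forms whose degrees add up to $d+2$, and $K[x,y]/f^\perp$ has a symmetric Hilbert function with socle degree $d$, see \cite[\S1.3]{IK}.

\begin{lemma}\label{doubleroot}
Assume that $d\geq7$ and that $f^\perp$ contains no non-zero cubic. After a linear change of $x$ and $y$, there are distinct $\alpha_1,\dots,\alpha_{d-4}\in K$ such that $g=\prod_k(y-\alpha_kx)$ satisfies $x^2g\in f^\perp$ and $xg\notin f^\perp$.
\end{lemma}

\begin{proof}
Set $I=f^\perp$. By the symmetry of the Hilbert function, $\dim I_{d-2}=d-4$ and $\dim I_{d-3}=d-6>0$. Both generators of $I$ have degree at most $d-2$, so $I_{d-2}$ has no base points. It contains $hK[x,y]_1$ for any $h\in I_{d-3}$. Hence it maps $\PP^1$ birationally onto a non-degenerate curve $Y\subset\PP^{d-5}$, where $d-5\geq2$.

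Take a general point $P\in\PP^1$ and a general hyperplane tangent to $Y$ at $P$. In characteristic $0$ it has contact of order exactly $2$ at $P$. By the biduality theorem \cite[Chapter 1]{GKZ}, it is tangent to $Y$ at no other smooth point. It also avoids the singular points of $Y$, since the dual variety of $Y$ is not contained in a hyperplane. If $x$ is the linear form vanishing at $P$, the corresponding element of $I_{d-2}$ is therefore $x^2g$, with $g$ squarefree and prime to $x$.

The elements of $I_{d-2}$ divisible by $x^2$ form a space of dimension $d-6$. Those with $xg\in I$ form a subspace isomorphic to the space of elements of $I_{d-3}$ vanishing at $P$, which has dimension $d-7$. Hence $xg\notin I$ for a general choice.
\end{proof}

The criterion holds for more general algebras than polynomial rings, at little extra cost.

\begin{theorem}\label{binary}
Let $R$ be a standard graded $K$-algebra, and let $x,y\in R_1$ be a regular sequence such that $R/(x,y)$ is G-quadratic. Let $d\geq7$ and let $F:R_d\to K$ be linear. Assume that the apolar ideal of the restriction of $F$ to $K[x,y]_d$ contains no non-zero cubic. Then $K[\ker F]$ is G-quadratic.
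\end{theorem}

\begin{proof}
Choose $x,y$ and $g$ as in Lemma \ref{doubleroot}, and use the notation of Proposition \ref{row} with $e=4$, $c=1$ and $i=3$. The forms $s_0,s_1,s_2$ span $x^2g\,K[x,y]_2$, and $s_0,\dots,s_3$ span $xg\,K[x,y]_3$. Hence
$$F(s_0)=F(s_1)=F(s_2)=0,\qquad F(s_3)\neq0.$$
For each $l$, the $d-2$ forms $s_0,s_1,s_2$ and $t_k$ with $k\neq l$ are a basis of the space $x^2(y-\alpha_lx)K[x,y]_{d-3}$, on which $F$ does not vanish identically. So $F(t_k)\neq0$ for at least two indices, say $k=1,2$. Choose $\kappa$ so that $F(t)=0$.

Suppose first that $R=S$, and extend the sorted frame of $B^+$ by Proposition \ref{row}. We have
$$N(t_1)=\{t,s_0\}\cup\{u_{0,v}\}_v,\qquad N(s_3)=\{s_2,s_4\}\cup\{u_{d-1,v}\}_v.$$
The monomials $u_{0,v}$ and $u_{d-1,v'}$ are not compatible. Together with the list in Proposition \ref{row}, this shows that $t_1$ and $s_3$ are separated. They have the same weight. Add a large positive multiple of the level to the weights. The only other basis elements of weight at most $\omega(s_3)$ are then $s_0,s_1,s_2$ and $t$, and $F$ vanishes on them. So Lemma \ref{pinch} applies.

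In general, complete $x,y$ to a basis $x,y,w_1,\dots,w_m$ of $R_1$ such that the classes of the $w_k$ are the basis of a frame of $R/(x,y)$. Let $\nu$ be its weight function, and let $J\subset K[w_1,\dots,w_m]$ be the ideal generated by its non-standard pairs. The monomials outside $J$ are a basis of $R$ as a $K[x,y]$-module. Set $\nu(x)=\nu(y)=0$, and add a large positive constant to all the $\nu(w_k)$. Every monomial of $S$ with $w$-part in $J$ is then equal in $R$ to a combination of monomials of smaller $\nu$-weight with $w$-part outside $J$.

Modify the frame of $S^{(d)}$ constructed above as follows. Delete the basis elements with $w$-part in $J$, declare non-standard all pairs with $w$-part in $J$, and add a large positive multiple of $\nu$ to the weights. Since $J$ is generated by quadratic monomials, the new standard monomials are the old ones whose $w$-part is outside $J$. They form a basis of $R^{(d)}$. Condition (F2) holds for pairs with $w$-part in $J$ by the previous paragraph. It holds for the other pairs because the old relations preserve the $w$-part. The elements $t_1$ and $s_3$ are still separated, and Lemma \ref{pinch} applies as before.
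\end{proof}

\section{Projections of Veronese varieties from a point}
\label{se3}

Let $S$ be a polynomial ring in $n+1\geq2$ variables. We identify a linear map $F:S_d\to K$ with the form $a\mapsto F(a^d)$ of degree $d$ on the vector space $S_1$. Up to non-zero multinomial factors, the coefficients of this form are the values of $F$ on the monomials. The Veronese variety $V_{n,d}\subset\PP(S_d^*)$ consists of the $d$-th powers of linear forms on $S_1$. Its projection from $[F]$ has coordinate ring
$$A_F=K[\ker F].$$

We write $\sec_1$ and $\sec_2$ for the varieties of secant lines and of secant planes of $V_{n,d}$. For $d\geq2$ and $r=1,2$, the variety $\sec_r$ is the union of the linear spans of the subschemes of $V_{n,d}$ of length $r+1$, see \cite{BGI}. The forms of $\sec_1$ are those of type $\lambda^{d-1}\mu$ or $\lambda^d-\mu^d$, with $\lambda,\mu$ linear. The forms $\lambda^{d-1}\mu+\rho^d$ and $\lambda^{d-2}\mu^2+\lambda^{d-1}\rho$, with $\rho$ linear as well, are limits of sums of three powers and so lie in $\sec_2$.

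We first determine the centers that are not covered by Theorem \ref{binary}.

\begin{lemma}\label{lines}
Let $d\geq7$. Assume that, for all linearly independent $x,y\in S_1$, the apolar ideal of the restriction of $F$ to $K[x,y]_d$ contains a non-zero cubic. Then $[F]\in\sec_2$, or $F=\lambda^{d-2}Q$ with $\lambda$ linear and $Q$ quadratic.
\end{lemma}

\begin{proof}
Let $a=(a_0,\dots,a_n)$ and $b=(b_0,\dots,b_n)$ be generic points of $S_1$. Let $E$ be an algebraic closure of $K(a,b)$, and set $f=F(\sigma a+\tau b)\in E[\sigma,\tau]$. The hypothesis is a rank condition on a Hankel matrix, so it also holds for $f$. By the apolarity lemma for binary forms \cite[\S1.3]{IK},
$$f=\sum_k \ell_k^{\,d-m_k+1}g_k,\qquad \deg g_k=m_k-1,\qquad \sum_k m_k\leq3,$$
with pairwise independent linear forms $\ell_k$. We also use Jordan's lemma, which is dual to Hermite interpolation: the subspaces $\ell_k^{\,D-e_k}E[\sigma,\tau]_{e_k}$ of $E[\sigma,\tau]_D$ are independent whenever $\sum_k(e_k+1)\leq D+1$.

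Let $\partial_h$ and $\partial'_h$ be the extensions to $E$ of $\partial/\partial a_h$ and $\partial/\partial b_h$. The form $f$ is annihilated by the derivations
$$\tau\partial_h-\sigma\partial'_h,\qquad \sum_h a_h\partial_h-\sigma\frac{\partial}{\partial\sigma},\qquad \sum_h b_h\partial'_h-\tau\frac{\partial}{\partial\tau}.$$
Those of the first kind map the $k$-th summand of $f$ into $\ell_k^{\,d-m_k}E[\sigma,\tau]_{m_k+1}$. The other two map it into $\ell_k^{\,d-m_k}E[\sigma,\tau]_{m_k}$. Since $\sum_k(m_k+2)\leq9\leq d+2$, Jordan's lemma shows that all these derivations annihilate each summand separately.

Consider a summand with $m_k=1$, and write it as $(\alpha\sigma+\beta\tau)^d$. The derivations of the first kind give
$$\partial'_h\alpha=0,\qquad\partial_h\beta=0,\qquad \partial_h\alpha=\partial'_h\beta .$$
It follows that $\lambda_h=\partial_h\alpha$ is annihilated by all the $\partial_l$ and $\partial'_l$, so $\lambda_h\in K$. The other two derivations give $\alpha=\sum_h\lambda_ha_h$ and $\beta=\sum_h\lambda_hb_h$. The summand is therefore $\lambda(\sigma a+\tau b)^d$ for a linear form $\lambda$ defined over $K$.

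Subtract from $F$ all the powers $\lambda^d$ obtained in this way, and call the result $G$. If $G=0$, then $[F]\in\sec_2$. Otherwise $G(\sigma a+\tau b)$ is a single summand, with $m_k=2$ or $3$, and has a root of multiplicity at least $d-m_k+1$. A squarefree form has a squarefree restriction to the generic line. So $G$ has an irreducible factor of multiplicity at least $d-m_k+1>d/2$, and this factor must be linear. If $m_k=2$, at most one power has been subtracted, and $F=\lambda^{d-1}\mu+\rho^d$ lies in $\sec_2$. If $m_k=3$, then $F=G=\lambda^{d-2}Q$.
\end{proof}

We can now prove the classification.

\begin{theorem}\label{main}
Let $n\geq1$ and $d\geq7$, and let $A_F$ be the coordinate ring of the projection of $V_{n,d}$ from a point $[F]$.
\begin{itemize}
\item[(1)] If $[F]\in\sec_1$, then $A_F$ is G-quadratic.
\item[(2)] If $[F]\in\sec_2\setminus\sec_1$, then $A_F$ is not quadratic.
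\item[(3)] If $[F]\notin\sec_2$, then $A_F$ is G-quadratic.
\end{itemize}
In particular, $A_F$ is G-quadratic if and only if it is Koszul, if and only if it is quadratic.
\end{theorem}

\begin{proof}
(1) Suppose that $[F]\in V_{n,d}$. In suitable coordinates, $A_F$ is generated by the monomials of degree $d$ other than $x^d$. This set is closed under sorting, so Lemma \ref{sort} gives a frame.

Suppose that $F=\lambda^{d-1}\mu$ with $\lambda,\mu$ independent. Then $A_F$ is the algebra $A'$ generated by the monomials of degree $d$ other than $x^{d-1}y$. Vu \cite[Theorem 2.7]{V} has proved that, for $d\neq3$, the toric ideal of $A'$ has a Gr\"obner basis of quadrics. For $d\geq4$ and $k\geq1$, the only monomial of degree $kd$ missing from $A'$ is $x^{kd-1}y$, see \cite[Section 2]{V}.

Suppose finally that $F=\lambda^d-\mu^d$ with $\lambda,\mu$ independent. Choose a basis $x,y,w_1,\dots,w_{n-1}$ of $S_1$ with $\lambda(x)=\mu(x)=\lambda(y)=1$, $\mu(y)=0$ and $\lambda(w_k)=\mu(w_k)=0$. Give $x$, $y$ and the $w_k$ the weights $0$, $1$ and $2$, respectively. Then $x^{d-1}y$ is the unique lightest monomial on which $F$ does not vanish. So $\ker F$ has a basis whose initial forms are the monomial generators of $A'$. The elements of $A_F$ take equal values at the points $\lambda,\mu\in S_1^*$. Hence $\dim(A_F)_k\leq\dim S_{kd}-1=\dim A'_k$ for $k\geq1$, and Lemma \ref{lift} applies.

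(2) Since $[F]\notin\sec_1$, the projection maps $V_{n,d}$ isomorphically onto its image $X$. Let $Z\subset V_{n,d}$ be a subscheme of length $3$ whose span contains $[F]$. This span is a plane, and it projects onto a line that meets $X$ in a scheme of length at least $3$. Every quadric containing $X$ therefore contains the line. But $X$ contains no lines, because it is $\PP^n$ embedded by forms of degree $d>1$.

(3) By Theorem \ref{binary} and Lemma \ref{lines}, we may assume that $F=\lambda^{d-2}Q$. If the restriction of $Q$ to $\ker\lambda$ had rank at most $1$, we would have $F=\lambda^{d-2}\mu^2+\lambda^{d-1}\rho$ and $[F]\in\sec_2$. So there is a basis $y,z,w_2,\dots,w_{n-1}$ of $\ker\lambda$ in which $y$ and $z$ are orthogonal and non-isotropic for $Q$. Choose $x\in S_1$ with $\lambda(x)=1$.

Every monomial on which $F$ does not vanish is divisible by $x^{d-2}$. Moreover, $F$ vanishes on $x^{d-2}yz$, but not on $x^{d-2}y^2$ or $x^{d-2}z^2$. Give weight $0$ to $y$ and $z$, and weight $1$ to the other variables. Then Theorem \ref{binomial} applies with $i=j=2$.

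The last assertion follows because G-quadratic algebras are Koszul and Koszul algebras are quadratic.
\end{proof}

In smaller degrees, Theorem \ref{binomial} still covers most centers.

\begin{corollary}\label{general}
Let $n\geq2$ and $d\geq4$. If the hypersurface $F=0$ has a plane section with an ordinary flex or a node, then $A_F$ is G-quadratic. In particular, $A_F$ is G-quadratic for general $F$. If $n\geq3$, it is G-quadratic whenever the hypersurface is smooth.
\end{corollary}

\begin{proof}
Let $x,y,z\in S_1$ span the plane, with $x$ the given point, and give weight $4$ to the remaining variables. At an ordinary flex, choose $z$ on the tangent line and give $x,y,z$ the weights $0,3,1$. The lightest monomials on which $F$ does not vanish are then $x^{d-1}y$ and $x^{d-3}z^3$. At a node, choose $y,z$ so that they diagonalize the tangent cone, and give $x,y,z$ the weights $0,1,1$. The lightest such monomials are then $x^{d-2}y^2$ and $x^{d-2}z^2$. In both cases Theorem \ref{binomial} applies.

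A general plane curve of degree $d$ has an ordinary flex. The Gauss map of a smooth hypersurface of degree $d$ is finite, so the second fundamental form has rank $n-1$ at a general point. If $n\geq3$, a general plane tangent at that point cuts out a curve with a node.
\end{proof}

\begin{remark}
If $F$ does not involve one of the variables, its membership in $\sec_1$ and $\sec_2$ does not depend on whether that variable is counted. So for $d\geq7$, Theorem \ref{main} gives a positive answer to the question in the last remark of \cite{CC}: the Koszul and quadratic properties of the projection are preserved when a variable is added. It also shows that, for $d\geq7$, all the Koszul algebras of \cite{T,V} are G-quadratic. We do not claim that they have Gr\"obner bases of quadrics in their monomial coordinates.
\end{remark}

\begin{remark}
Let $R$ be the Pl\"ucker coordinate ring of a Grassmannian of positive dimension. The products of incomparable Pl\"ucker coordinates generate a reverse lexicographic initial ideal of its defining ideal. The two smallest coordinates $x,y$ are comparable to all the others. So they form a regular sequence, and $R/(x,y)$ is G-quadratic. By Theorem \ref{binary}, the projection from a general point of the $d$-th Veronese embedding of a Grassmannian is G-quadratic for every $d\geq7$.
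\end{remark}

\begin{remark}
Our construction stops just short of the cubic surface $V_{2,3}$. In suitable coordinates the center of the pinched Veronese is dual to $xy^2+xz^2$, which is the case $i=j=2$ of Theorem \ref{binomial}. But for $d=3$ the monomials $y^2z\in N(p)$ and $yz^2\in N(q)$ form a standard pair, so $p$ and $q$ are not separated. Whether the pinched Veronese is G-quadratic remains open. We also do not know whether Theorem \ref{main}(3) holds for all centers when $d=4,5,6$.
\end{remark}

\end{document}
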